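\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\IAut}{\operatorname{IAut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Free}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
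\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}

\title[Finite presentability of $\Aut(H_\Gamma)$]
{Automorphisms of Bestvina--Brady Groups:\\
Dominator Graphs and Finite Presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the Bestvina--Brady group $H_\Gamma$ of a finite
connected graph has a finitely presented automorphism group. To each vertex
$x$ we attach a finite graph on the set of vertices dominating $x$. The
groups $\Aut(H_\Gamma)$ and $\Out(H_\Gamma)$ are finitely presented if these
graphs, computed in the blocks of $\Gamma$, are all connected. Otherwise
neither group is of type $FP_2$. Thus finite presentability of
$\Aut(H_\Gamma)$ can be decided in polynomial time, although finite
presentability of $H_\Gamma$ is undecidable.

The same graphs decide, for every right-angled Artin group, whether the
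stabilizer of the all-ones character in the automorphism group is finitely
presented. For free groups this stabilizer is finitely presented in every
rank other than three, which answers a question of Krsti\'c and McCool.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The finite presentation problem}

For a finite simple graph $\Gamma$, let $A_\Gamma$ be its right-angled Artin
group (RAAG), let $\chi:A_\Gamma\to\Z$ send every vertex to $1$, and put
$H_\Gamma=\ker\chi$. Bestvina and Brady~\cite{BB} proved that $H_\Gamma$ is
finitely generated precisely when $\Gamma$ is connected, and finitely
presented precisely when the flag complex of $\Gamma$ is simply connected.

The group $\Aut(A_\Gamma)$ is always finitely presented~\cite{DayFP}.
Lei~\cite{Lei} recently showed that $\Aut(H_\Gamma)$ is finitely generated for
connected $\Gamma$, but need not be finitely presented. His examples also
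show that finite presentability of $H_\Gamma$ is neither necessary nor
sufficient for that of $\Aut(H_\Gamma)$. This leaves the problem of finding
the analogue of the Bestvina--Brady criterion for automorphism groups. We
solve it for all connected graphs.

\subsection{The criterion}

A vertex $v\ne x$ \emph{dominates} $x$ if $\lk(x)\subseteq\st(v)$. Let $D(x)$
be the set of dominators of $x$.

\begin{definition}
The \emph{dominator graph} $\Delta(x)$ has vertex set $D(x)$. Distinct
vertices $a,b$ are joined when one of the following holds:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $a$ and $b$ are adjacent in $\Gamma$;
\item for some $c\in D(x)$, the vertices $a,b,c$ lie in three different
components of $\Gamma-(\lk(a)\cap\lk(b))$.
\end{enumerate}
The graph $\Gamma$ is \emph{cohesive} if $\Delta(x)$ is connected for every
vertex $x$. In this definition the empty graph counts as connected.
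\end{definition}

A \emph{block} of $\Gamma$ means a maximal biconnected subgraph with at least
three vertices. Cohesiveness of a block refers to links and components in
the block itself.

\begin{theorem}\label{thm:main}
For a finite connected graph $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Aut(H_\Gamma)$ is finitely presented;
\item $\Out(H_\Gamma)$ is finitely presented;
\item at least one of these groups is of type $FP_2$;
\item every block of $\Gamma$ is cohesive.
\end{enumerate}
\end{theorem}

Most of the work concerns the ambient group. If $G$ is a group of
automorphisms or outer automorphisms, write $G_\chi$ for the stabilizer of
$\chi$.

\begin{theorem}\label{thm:ambient}
Let $\Gamma$ be any finite graph. If $\Gamma$ is cohesive, then
$\Aut(A_\Gamma)_\chi$ and $\Out(A_\Gamma)_\chi$ are finitely presented.
Otherwise neither is of type $FP_2$.
\end{theorem}

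The edgeless graph on $n$ vertices is cohesive exactly when $n\neq3$. Hence
the stabilizer in $\Aut(\Free_n)$ of an epimorphism $\Free_n\to\Z$ is finitely
presented for all $n\geq4$. Krsti\'c and McCool proved that it is not finitely
presented for $n=3$ and asked about $n\geq 4$~\cite[Problem~3]{KM}.
Ershov~\cite{Ershov} answered their question for $n\geq26$.

\subsection{Consequences and examples}

There is no algorithm deciding from $\Gamma$ whether $H_\Gamma$ is finitely
presented, since simple connectivity of finite flag complexes is
undecidable. Moreover, $H_\Gamma$ can be of type $FP_2$ without being finitely
presented~\cite{BB}. Neither phenomenon occurs for $\Aut(H_\Gamma)$.

\begin{corollary}\label{cor:examples}
Let $\Gamma$ be a finite connected graph.
\begin{enumerate}
\item Whether $\Aut(H_\Gamma)$ is finitely presented can be decided in time
polynomial in the size of $\Gamma$.
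\item If $\Gamma$ has no induced $K_{2,3}$, then $\Aut(H_\Gamma)$ is finitely
presented.
\item Let $k\geq2$ and $n_1,\dots,n_k\geq2$. The Stallings--Bieri group
$\ker(\chi:\Free_{n_1}\times\dots\times\Free_{n_k}\to\Z)$ has a finitely
presented automorphism group if and only if no $n_i$ equals $3$.
\end{enumerate}
\end{corollary}

\subsection{Ideas of the proof}

\paragraph{The local relations.}
Suppose that no dominator of $x$ is adjacent to $x$, and put $D=D(x)$. The
automorphisms $x\mapsto g^{-1}xh$ with $g,h\in A_D$ and $\chi(g)=\chi(h)$ form
the Bestvina--Brady group of the join $D*D$. When $D$ is disconnected, this
group needs infinitely many relations. A partial conjugation can reduce a
whole all-power family of them to finitely many commutation relations. The
edges (E2) record when enough partial conjugations are available.

\paragraph{The induction.}
We introduce transvections one domination class at a time, beginning with
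the minimal classes. The main case at each step is the stabilizer of $\chi$
in a relative automorphism group of a free product. We let it act on a
complex of free splittings or, for a free group, on a complex of partial
bases. We do not need the vertex stabilizers to be finitely presented. It is
enough that their relations follow from finitely many relations of the whole
group.

\paragraph{The obstruction.}
If $\Delta(x)$ is disconnected, its vertices can be divided into two sets that
all automorphisms respect in a suitable sense. Collapsing each set to one
letter gives a homomorphism to $\Out(\Free_3)_\chi$, and hence an action on a
product of two trees. Certain commutator loops can then be filled only at
unbounded distance from an orbit.

\subsection{Previous work and outline}

Lei proved the equivalence of (i) and (ii) in Theorem~\ref{thm:main}, finite
presentability for biconnected graphs with no separating intersection of
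links, and its failure for the graph
$\overline K_3*P_4$~\cite[Theorems~1.6 and~15.1]{Lei}. We use his structure
theory, recalled in Theorem~\ref{thm:Lei}, to pass from $A_\Gamma$ to
$H_\Gamma$. Theorem~\ref{thm:ambient} is independent of it. Our induction uses
the relative automorphism groups of Day--Wade~\cite{DW}.

Several arguments adapt known methods. The passage to roses in
Section~\ref{sec:products} follows Hatcher~\cite{Hatcher}.
Section~\ref{sec:free} combines the Cayley graph method of
Day--Putman~\cite{DP} and Sadofschi Costa~\cite{SC} with Maazen's Euclidean
reduction~\cite{Maazen}. In Section~\ref{sec:obstruction}, the linear
representation and the commutator relations come from~\cite{KM}, and the
filling argument is that of Bux--Wortman~\cite{BW}. We make no claim about
type $F_n$ for $n\geq3$.

Part~1 proves the positive half of Theorem~\ref{thm:ambient}. Part~2
constructs the obstruction and completes the proofs of the results above.

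\section{Preliminaries}

We identify a set $X$ of vertices with the subgraph it induces, and write
$A_X$ and $H_X$ for the corresponding subgroups.

\subsection{Dominators and pieces}

Write $x\leq v$ when $\lk(x)\subseteq\st(v)$. This is a preorder, and its
equivalence classes are the \emph{domination classes}.

\begin{lemma}\label{lem:pieces}
Fix $x$, and put $\Theta=D(x)\cup\{x\}$ and $L=\lk(x)$.
\begin{enumerate}
\item If $v\notin\Theta$, then $\Theta-\st(v)$ lies in one component of
$\Gamma-\st(v)$.
\item A dominator adjacent to $x$ is adjacent to every other vertex of
$\Theta$. If one exists, then $\Delta(x)$ is connected.
\item Suppose that none exists. Call the nonempty intersections of $\Theta$
with the components of $\Gamma-L$ the \emph{pieces}. Each vertex in the class
of $x$ is a piece. For $v\in\Theta$, every component of $\Gamma-L$ not
containing $v$ is a component of $\Gamma-\st(v)$. The graph $\Delta(x)$ is
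disconnected if there are exactly three pieces, and connected if there are at
least four.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $L$ lies in the star of every vertex of $\Theta$. This gives
(ii), and it gives (i) when applied to a vertex of $L-\st(v)$. In (iii), each
$v\in\Theta$ satisfies $L\subseteq\lk(v)$, with equality if $v$ is equivalent
to $x$. The first two assertions follow. Vertices $a,b$ in different pieces
have $\lk(a)\cap\lk(b)=L$. Hence two dominators in different pieces are joined
in $\Delta(x)$ exactly when $D(x)$ contains a third piece.
\end{proof}

\subsection{Relative automorphism groups}

Let $\Aut^0(A_\Gamma)$ be generated by the inversions, the transvections
$x\mapsto xv$ with $v\in D(x)$, and the partial conjugations. Here a partial
conjugation conjugates a union of components of $\Gamma-\st(v)$ by its
\emph{multiplier} $v$. This subgroup has finite index in
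$\Aut(A_\Gamma)$~\cite{Laurence}. Denote its outer image by $\Out^0(A_\Gamma)$.
For a family $\cH$ of vertex sets, let $O(\cH)\leq\Out^0(A_\Gamma)$ consist of
the classes that have, for each $Y\in\cH$, a representative fixing $A_Y$
pointwise.

\begin{theorem}[Day--Wade {\cite[Theorem~D, \S\S3 and~5]{DW}}]\label{thm:DW}
The group $O(\cH)$ is finitely presented, and is generated by the inversions,
transvections and partial conjugations that it contains. For
$\Theta=D(x)\cup\{x\}$, the group $\Out^0(A_\Gamma)$ preserves the conjugacy
class of $A_\Theta$, and restriction defines a homomorphism to
$\Out(A_\Theta)$.
\end{theorem}

If $A=B_1*\dots*B_s*\Free_m$ with the $B_i$ nontrivial RAAGs, we call the $B_i$
\emph{peripheral}. The Fouxe-Rabinovitch group $\FR(A)$ consists of the outer
automorphisms acting on each $B_i$ as a conjugation. It is a group of the form
$O(\cH)$~\cite{DW}.

\begin{lemma}\label{lem:fg}
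For every $\cH$ and every $\eta:A_\Gamma\to\Z$, the stabilizer $O(\cH)_\eta$
is finitely generated.
\end{lemma}

\begin{proof}
We use the cone graph of~\cite[\S3]{DW}. Form $\widehat\Gamma$ by adding two
vertices with link $\Gamma$, and one vertex with link $Y$ for each nonempty
subset $Y$ of a member of $\cH$. Each standard generator of
$\Out^0(A_{\widehat\Gamma})$ preserves $A_\Gamma$ up to conjugacy, and restricts
to an inversion or to an element of $O(\cH)$. Conversely, each standard
generator of $O(\cH)$ extends. The inversions generate a finite group
normalizing $O(\cH)$, so $O(\cH)$ has finite index in the image $O'$ of the
restriction map.

The preimage of $O'_\eta$ contains the kernel of the action on
$H_1(A_{\widehat\Gamma})$, which is finitely
generated~\cite[Theorem~B]{DayIA}. The homological image of
$\Out^0(A_{\widehat\Gamma})$ consists of all invertible integer matrices with
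the block triangular shape given by domination. The stabilizer of $\eta$ in
this image is arithmetic, hence finitely generated~\cite{BHC}. Therefore
$O'_\eta$ and $O(\cH)_\eta$ are finitely generated.
\end{proof}

\subsection{Bestvina--Brady groups}

For connected $\Gamma$, the Dicks--Leary presentation~\cite{DL} of $H_\Gamma$
has a generator $d_{uv}=uv^{-1}$ for each oriented edge. Its relations are
\begin{equation}\label{eq:DL}
 d_{v_0v_1}^{\,n}d_{v_1v_2}^{\,n}\cdots d_{v_kv_0}^{\,n}=1
\end{equation}
for all closed edge paths and all $n\in\Z$.

Let $Z$ be a clique, let $z=\prod_{r\in Z}r^{\sigma_r}\in H_\Gamma$, and put
$C_Z=\bigcap_{r\in Z}\st(r)$. Let $h:V(\Gamma)\to\Z$ satisfy
$\sum\sigma_rh_r=0$, and $h_u=h_v$ for each edge $uv$ not contained in $C_Z$.
Then
\[
 \Phi_h(d_{uv})=z^{-h_u}d_{uv}z^{h_v}
\]
defines an automorphism of $H_\Gamma$ with inverse $\Phi_{-h}$, called a
\emph{sector shear}~\cite[Lemma~5.2]{Lei}. As usual, $\IAut$ denotes the kernel
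of the action on the abelianization.

\begin{theorem}[Lei~\cite{Lei}]\label{thm:Lei}
Let $\Gamma$ be finite and connected.
\begin{enumerate}
\item If $\Gamma$ is biconnected, restriction gives
$\IAut(A_\Gamma)\cong\IAut(H_\Gamma)$, and $\Aut(H_\Gamma)/\IAut(H_\Gamma)$ is
commensurable with an arithmetic group.
\item If $\Gamma$ is biconnected, the sector shears and the restrictions of
elements of $\Aut^0(A_\Gamma)_\chi$ generate a finite-index subgroup of
$\Aut(H_\Gamma)$.
\item The Grushko decomposition of $H_\Gamma$ is $(*_BH_B)*\Free_q$, where $B$
runs over the blocks. A finite-index subgroup of $\Out(H_\Gamma)$ maps onto
$\prod_B\Out(H_B)$ with finitely generated kernel.
\item $\Aut(H_\Gamma)$ is finitely presented if and only if $\Out(H_\Gamma)$ is.
\end{enumerate}
\end{theorem}

In~\cite{Lei}, part (i) is Theorems~1.1 and~1.2. Part (ii) is Theorem~8.4; the
ambient automorphisms used there come from Lemma~5.3 and are products of
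inversions and transvections. Part (iii) is Theorem~1.4 with Lemma~10.4, and
(iv) is Theorem~1.6.

\subsection{Tame homomorphisms}

Call a homomorphism $N\to K$ \emph{tame} if $N$ is finitely generated and the
map factors through a finitely presented group. A subgroup is tame in $K$ if
its inclusion is. The next lemma extends~\cite[Lemma~14.1]{Lei}.

\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}
\item Let $N$ be obtained from $N_1*\dots*N_k*\Free_j$ by adding finitely many
relations. A homomorphism $N\to K$ is tame if each composite $N_i\to K$ is.
\item If a normal subgroup $N$ is tame in $K$ and $K/N$ is finitely presented,
then $K$ is finitely presented.
\item Let $K$ act on a simply connected complex with finitely many orbits of
cells of dimension at most two. If the vertex stabilizers are tame in $K$ and
the edge stabilizers are finitely generated, then $K$ is finitely presented.
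\end{enumerate}
\end{lemma}

\begin{proof}
For (i), factor $N_i\to K$ through a finitely presented group $P_i$, and impose
the images of the added relations on $P_1*\dots*P_k*\Free_j$. In (ii) and
(iii), part (i) applies to the identity of $K$, by the usual presentation of an
extension and by Brown's presentation~\cite{Brown}, respectively. Thus $K$ is a
retract of a finitely presented group, and so is finitely presented.
\end{proof}

\subsection{A link argument}

We use the following case of~\cite[Proposition~2.1]{HV}. Here
$(-1)$-connected means nonempty, and lower connectivity conditions are vacuous.

\begin{lemma}\label{lem:link}
Let some simplices of a simplicial complex $X$ be called \emph{bad}, in such a
way that the union of two bad faces of a simplex is bad. Let $Y$ consist of the
simplices with no bad face. For bad $\sigma$, let $X_\sigma$ consist of the
simplices $\tau$ in its link such that every bad face of $\sigma\cup\tau$ lies
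in $\sigma$. If each $X_\sigma$ is $(1-\dim\sigma)$-connected, then $Y\to X$
induces isomorphisms on $\pi_0$ and $\pi_1$.
\end{lemma}

\part{Finite presentations for cohesive graphs}

\section{Two-sided transvections}

For a nonempty finite graph $D$, put
\[
 N(D)=\{(g,h)\in A_D\times A_D:\chi(g)=\chi(h)\}.
\]
Inverting the generators of the second factor identifies $N(D)$ with
$H_{D*D}$. The edge from $a$ in the first copy of $D$ to $b$ in the second
corresponds to $(a,b)$.

Let a triple $(g,h,\alpha)$ act on $A_D*\langle x\rangle$ by $\alpha$ on $A_D$
and by $x\mapsto g^{-1}xh$. This gives a homomorphism
\begin{equation}\label{eq:hol}
 (A_D\times A_D)\rtimes\Aut(A_D)\longrightarrow\Out(A_D*\langle x\rangle).
\end{equation}
Its kernel is the copy of $A_D$ formed by the triples $(v^{-1},v^{-1},c_v)$,
where $c_v$ is conjugation by $v$. Its image has index two in the stabilizer of
the HNN splitting with vertex group $A_D$. A triple preserves $\chi$ exactly
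when it lies in $N(D)\rtimes\Aut(A_D)_\chi$.

Fix a group $Q$ with $\Inn(A_D)\leq Q\leq\Aut(A_D)_\chi$. Call a triple
$(a,b,c)$ of vertices \emph{admissible} if some $\pi\in Q$ fixes $a$ and $b$ and
sends $c$ to $bcb^{-1}$. Call $a$ and $b$ \emph{linked} if for every $c$ at least
one of $(a,b,c)$ and $(b,a,c)$ is admissible, and for some $c$ both are.

\begin{lemma}\label{lem:linked}
Adjacent vertices are linked. So are $a$ and $b$ if there are disjoint sets
$Y_a\ni a$ and $Y_b\ni b$, not covering $D$, such that $Q$ contains the partial
conjugations of $Y_a$ by $b$ and of $Y_b$ by $a$.
\end{lemma}

\begin{proof}
For adjacent vertices use $c_b$ and $c_a$. In the second case $Q$ contains the
conjugation of $D-Y_a$ by $b$, so $(a,b,c)$ is admissible for $c\notin Y_a$.
Likewise $(b,a,c)$ is admissible for $c\notin Y_b$.
\end{proof}

\begin{proposition}\label{prop:two-sided}
If the linked pairs form a connected graph on $D$, then $N(D)$ is tame in
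$N(D)\rtimes Q$.
\end{proposition}

\begin{proof}
Define a finitely presented group $P$ as follows. It has a generator $e_{ab}$
for each ordered pair of vertices, and a generator $\pi$ for each admissible
triple. For adjacent $a,a'$ and arbitrary $c$, impose
\begin{equation}\label{eq:adjacent}
 [e_{ac},e_{a'c}]=[e_{ca},e_{ca'}]=1.
\end{equation}
For each admissible $(a,b,c)$, put $w=e_{ab}\pi^{-1}$ and $w'=\pi e_{bb}^{-1}$,
and impose
\[
 [\pi,e_{ab}]=[\pi,e_{bb}]=[w,e_{ac}]=[w',e_{bc}]=1,
 \qquad e_{ac}=ww'e_{bc}.
\]
These relations hold in $N(D)\rtimes Q$ when $e_{ab}=(a,b)$ and $\pi$ witnesses
admissibility. For example, conjugation by $\pi$ and conjugation by $(a,b)$ both
send $(a,c)$ to $(a,bcb^{-1})$. So $P$ maps to $N(D)\rtimes Q$.

Fix $n\in\Z$. For an admissible triple, the relations give in $P$
\begin{equation}\label{eq:powers}
 e_{ac}^n=w^n(w'e_{bc})^n=w^nw'^ne_{bc}^n=e_{ab}^ne_{bb}^{-n}e_{bc}^n .
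\end{equation}
Write $a\approx b$ if $u_c=e_{ac}^ne_{bc}^{-n}$ is independent of $c$. This is an
equivalence relation. By~\eqref{eq:powers}, we have $u_c=u_b$ if $(a,b,c)$ is
admissible, and $u_c=u_a$ if $(b,a,c)$ is. Linked vertices are therefore
equivalent, and so all vertices are.

This says that~\eqref{eq:DL} holds in $P$ for all four-cycles of the complete
bipartite graph joining the two copies of $D$. Hence it holds for all closed
paths in that graph. To an edge inside one copy of $D$, assign the product along
a two-edge detour through the other copy. The two factors commute
by~\eqref{eq:adjacent}, so replacing the edge by the detour does not change the
left side of~\eqref{eq:DL}. Thus all Dicks--Leary relations of $H_{D*D}$ hold in
$P$, and the inclusion of $N(D)$ factors through $P$.
\end{proof}

\section{Free products with a peripheral factor}\label{sec:products}

\begin{theorem}\label{thm:FR}
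Let $A=B_1*\dots*B_s*\Free_m$, where the $B_i$ are nontrivial RAAGs. If
$s+m\geq4$, then $\FR(A)_\chi$ is finitely presented.
\end{theorem}

This section treats $s\geq1$, by induction on $m$ with $s+m$ fixed. Put
$G=\FR(A)$. If $m=0$, then $G_\chi=G$ and Theorem~\ref{thm:DW} applies. Assume
$m\geq1$.

\subsection{Nonseparating splittings}

A \emph{splitting} is a minimal graph-of-groups decomposition of $A$ with trivial
edge groups, in which every $B_i$ is elliptic and no vertex of valence two has
trivial group. We use the following standard facts; see~\cite{GL,HM,Levitt}.

Each vertex group $V_v$ is a free product of conjugates of some $B_i$ and a free
group, whose rank we call the \emph{free rank} of $v$. The free ranks and the
first Betti number of the graph add up to $m$. The graph labeled by these data
determines the $G$-orbit of the splitting.

For a splitting $\sigma$, let $G^0_\sigma$ be the finite-index subgroup of its
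stabilizer that acts trivially on the graph. It maps onto $\prod_v\FR(V_v)$. The
kernel is the group of \emph{twists}, an image of the product having one factor
$V_v$ for each half-edge at each vertex $v$. Twisting a half-edge of $e$ by $g$
changes a character $\eta$ by $\pm\eta(g)$ times the cohomology class dual to $e$.

Let $\cS$ be the simplicial complex whose $p$-simplices are the splittings with
$p+1$ edges, none of them separating. Faces are obtained by collapsing edges.

\begin{lemma}
The complex $\cS$ is simply connected.
\end{lemma}

\begin{proof}
Let $\cK$ be the spine of the relative outer space. It is the poset of splittings
whose nontrivial vertex groups are exactly conjugates of the $B_i$, and it is
contractible~\cite[Corollary~4.4]{GL}. Collapsing all separating edges gives a
poset map from $\cK$ to the simplices of $\cS$.

For a vertex $S$ of $\cS$ with vertex group $V$, let $\cK_S\subseteq\cK$ be the
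subposet of refinements of $S$. Such a refinement is a $V$-tree with two attaching
points for the edge of $S$. After collapsing the edges outside its minimal subtree,
it is a tree in the relative outer space of $V$ with two marked points. That outer
space is connected, and the points can be slid along the tree. Hence $\cK_S$ is
nonempty and connected.

The image of $\cK_S$ consists of simplices containing $S$, and $\cK_S$ meets
$\cK_{S'}$ when $S$ and $S'$ are adjacent. Thus $\cS$ is connected, and every edge
loop in it is homotopic to the image of a loop in $\cK$.
\end{proof}

\begin{lemma}\label{lem:cocompact}
There is a simply connected $G$-invariant subcomplex $\cS'\subseteq\cS$ in which
every $G$-orbit of simplices of dimension at most two is one $G_\chi$-orbit.
\end{lemma}

\begin{proof}
Call a vertex of a splitting \emph{occupied} if its group contains a conjugate of
some $B_i$. Suppose that
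\begin{equation}\label{eq:occupied}
 \begin{gathered}
 \text{every vertex of $\sigma$ with nontrivial group is occupied,}\\
 \text{and every edge of $\sigma$ meets an occupied vertex.}
 \end{gathered}
\end{equation}
Then $G^0_\sigma$ is transitive on the characters that agree with $\chi$ on all the
$B_i$. Indeed, the values on the free letters of a vertex group can be changed
arbitrarily by multiplying these letters by a peripheral generator of that group.
Twists by such generators then realize every cohomology class of the graph. It
follows that $G=G_\chi G^0_\sigma$. It remains to find $\cS'$ whose $2$-skeleton
satisfies~\eqref{eq:occupied}.

\emph{Case $m\geq3$.} Let $\cS'$ consist of the roses, which
satisfy~\eqref{eq:occupied}. Apply Lemma~\ref{lem:link}, calling a splitting bad if
none of its edges is a loop. A bad simplex $\sigma$ has positive dimension. The
complex $X_\sigma$ is the join, over the vertices $v$ of the graph of $\sigma$, of
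the complexes $Y_v$ of refinements that add loops at $v$. The complex $Y_v$ is
nonempty when $v$ has positive free rank.

If $\dim\sigma=2$, its graph has Betti number at most two, so $X_\sigma$ is
nonempty. If $\dim\sigma=1$, its graph is a two-cycle, and the free ranks add up to
$m-1\geq2$. If both are positive, $X_\sigma$ is a join of nonempty complexes and is
connected.

Otherwise one vertex $v$ has free letters $y_1,\dots,y_k$ with $k\geq2$. Extend them
to a generating set of $A$ adapted to $\sigma$. Let $S_j$ be the one-edge splitting
with stable letter $y_j$ and with all other generators in the vertex group. The $S_j$
span a simplex of $Y_v$, and $G^0_\sigma$ is transitive on the vertices of $Y_v$. Each
standard generator of $G^0_\sigma$ is an inversion, or multiplies and conjugates
generators by a single letter. It therefore fixes all but at most one of the $S_j$.
Hence the union of the translates of this simplex is connected, and so is $Y_v$.

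\emph{Case $m\leq2$.} Now call $\sigma$ bad if its graph is a two-cycle with an
unoccupied vertex. This forces $m=2$, and the group of that vertex is $\Z$.

A simplex $\tau$ has at most one bad face. If its graph is a cycle, the unoccupied
vertex of a bad face comes from the unique vertex of positive free rank. Otherwise
its graph is a subdivided theta or figure eight, and all subdivision vertices are
occupied. The unoccupied vertex then comes from a circuit with no occupied vertex.
There is at most one such circuit, because any two circuits cover the graph. In both
cases the two edges of the bad face are determined.

Thus $X_\sigma$ is the whole link of $\sigma$, which is the join of the complexes of
refinements at its two vertices. At the unoccupied vertex we can add a loop. The other
vertex carries $s\geq2$ peripheral factors, which we can separate by a new edge in the
cycle. So $X_\sigma$ is connected. By Lemma~\ref{lem:link}, the complex $\cS'$ of
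simplices with no bad face is simply connected.

Finally, a graph with at most three edges and no separating edge is a rose, a cycle,
a two-cycle with a loop, or a theta. The vertex of a rose is occupied. In the next two
cases an unoccupied vertex produces a bad face. In a theta all free ranks vanish, and
every edge meets both vertices. Hence~\eqref{eq:occupied} holds on the $2$-skeleton of
$\cS'$.
\end{proof}

\subsection{The stabilizers}

\begin{proof}[Proof of Theorem~\ref{thm:FR} for $s\geq1$]
We apply Lemma~\ref{lem:tame}(iii) to the action of $G_\chi$ on $\cS'$.

There is one orbit of vertices. Represent it by $A=A_D*\langle x\rangle$, where $x$ is
a free letter and $D$ consists of all the other generators. Let $Q\leq\Aut(A_D)$ be the
preimage of $\FR(A_D)_\chi$; it is finitely generated by Lemma~\ref{lem:fg}.
By~\eqref{eq:hol}, the vertex stabilizer contains $(N(D)\rtimes Q)/A_D$ with index at
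most two. It is therefore obtained from $N(D)*Q$ by adding finitely many generators and
relations.

The image of $Q$ in $G_\chi$ fixes the conjugacy class of $x$. So it lies in the
stabilizer of $\chi$ in the Fouxe-Rabinovitch group for which $\langle x\rangle$ is an
additional peripheral factor. That group is finitely presented by induction, so
$Q\to G_\chi$ is tame.

The peripheral factors and the free letters divide $D$ into $s+m-1\geq3$ sets. Vertices
in different sets are linked by Lemma~\ref{lem:linked}. Hence $N(D)\to G_\chi$ is tame by
Proposition~\ref{prop:two-sided}. By Lemma~\ref{lem:tame}(i), the vertex stabilizer is
tame.

Now let $\sigma$ be an edge of $\cS'$. The group $(G^0_\sigma)_\chi$ maps onto
$\prod_v\FR(V_v)_\chi$, since any lift can be corrected by twists so that it preserves
$\chi$. This quotient is finitely generated by Lemma~\ref{lem:fg}. The kernel consists of
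the twists preserving $\chi$. All vertices of $\sigma$ are occupied, so we may choose their
free letters to have $\chi=1$. If $\sigma$ is a rose with vertex group $A_Y$, the kernel is
an image of $N(Y)\times N(Y)$. If $\sigma$ is a two-cycle, it is an image of the kernel of
\[
 (\chi,-\chi,\chi,-\chi):V_1\times V_1\times V_2\times V_2\longrightarrow\Z .
\]
This last kernel and $N(Y)$ are Bestvina--Brady groups of joins, and so are finitely
generated. Hence the edge stabilizers are finitely generated.
\end{proof}

\section{Free groups}\label{sec:free}

For $s=0$ the splittings above fall into infinitely many $G_\chi$-orbits, so we use
partial bases instead. As vertices of complexes, an element and its inverse are
identified.

\subsection{Partial bases with nonzero weights}

Let $F$ be free of rank $l+m$, with a partial basis $v_1,\dots,v_l$, where $l\geq0$. Let
$\omega$ be a nontrivial homomorphism from $F$ to an abelian group, with $\omega(v_i)=0$
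for all $i$. We call $\omega(y)$ the \emph{weight} of $y$. The simplices of $\cL(F)$ are
the sets of elements of nonzero weight that enlarge $\{v_1,\dots,v_l\}$ to a partial basis.

\begin{lemma}\label{lem:bases}
The complex $\cL(F)$ is nonempty. It is connected if $m\geq2$, and simply connected if
$m\geq3$.
\end{lemma}

\begin{proof}
A \emph{frame} is an $m$-tuple completing the $v_i$ to a basis. Frames are the vertices
of a Cayley graph of the pointwise stabilizer of the $v_i$. Its edges are the signed
permutations and the Nielsen moves. A Nielsen move replaces one entry $y$ by $yg^{\pm1}$ or
$g^{\pm1}y$, where the multiplier $g$ is another entry or some $v_i$. By Gersten's
presentation~\cite{Gersten} and its relative form~\cite[Theorem~2.5]{SC}, the loops in this
graph are generated by:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the relations among signed permutations, their conjugation action on moves, and the
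cancellation of inverse moves;
\item the expression of a signed transposition by three moves on the same two entries;
\item the squares formed by two commuting moves, which act on different entries or on
opposite sides of one entry, and whose multipliers are not moved;
\item pentagons which, up to inverting letters, change two entries as follows:
\[
 (y,w),\quad(wy,w),\quad(wy,zw),\quad(zwy,zw),\quad(y,zw).
\]
\end{enumerate}

For a frame $B$, its entries of nonzero weight span a nonempty simplex $[B]$ of $\cL(F)$.
Assume $m\geq2$, and map $B$ to a point of $[B]$. For adjacent frames $B,B'$ whose simplices
meet, map the edge into the contractible set $[B]\cup[B']$. If the simplices are disjoint,
then $[B]=\{y\}$ and $[B']=\{y'\}$, where $y'$ arises from $y$ by a move. Use the edge
$\{y,y'\}$ if the multiplier is an entry. Otherwise use the \emph{detour} $y,zy,y'$, where
$z$ is another entry. For two different such entries $z,z'$, both $\{y,zy,z'y\}$ and
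$\{y',zy,z'y\}$ are simplices, with any choice of signs. So for $m\geq3$ the homotopy class
of the detour is independent of all choices.

Every simplex of $\cL(F)$ lies in some $[B]$. Two frames containing a given vertex $y$ are
joined through frames containing $y$, by the same generation theorem with $y$ added to the
$v_i$. Such a path maps into the star of $y$. Hence $\cL(F)$ is connected, and our map is
surjective on $\pi_1$.

Let $m\geq3$. It remains to contract the images of the listed loops; for (a) this is
immediate. If an unmoved entry has nonzero weight, the loop lies in its star. Suppose next
that an entry $z$ of weight zero is neither moved nor used as a multiplier. Let $F'$ be
generated by the $v_i$ and the other entries, and take all detours through $z$. The loop then
lies in the join of $\cL(F')$ with the set $\{zy:y\in F',\ \omega(y)\neq0\}$. This join is
simply connected because $\cL(F')$ is connected. These two cases cover (b).

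In the remaining cases every unmoved entry has weight zero and is used as a multiplier. At
most two entries move, so there is such an entry $z$.

Consider a square moving a single entry $y$. Its multipliers are two different entries
$z,z'$. The loop $y,yz,z'yz,z'y$ is filled by the simplices $\{y,yz,z'y\}$ and
$\{yz,z'y,z'yz\}$.

Consider a square moving two entries, say by $y\mapsto yz$ and $w\mapsto wg$. If
$\omega(y)\neq0$, the loop lies in the star of the edge $\{y,yz\}$. If $\omega(y)=0$, take any
detours through $z$. The loop then runs along one path from $w$ to $wg$ and back.

Finally, consider a pentagon. If $\omega(w)\neq0$, the loop lies in the star of the edge
$\{w,zw\}$. If $\omega(w)=0$, it lies in the simplex $\{y,wy,zwy\}$.
\end{proof}

\subsection{Euclidean reduction}

\begin{proof}[Proof of Theorem~\ref{thm:FR} for $s=0$]
Let $n\geq4$, and let $X=\cL(\Free_n)$ with $l=0$ and $\omega=\chi$. It is simply connected.
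Let $X_M$ be the full subcomplex on the vertices with $|\chi|\leq M$.

For $M\geq2$, call a simplex $\sigma$ of $X_M$ bad if all its vertices have $|\chi|=M$. The
complex in Lemma~\ref{lem:link} is then $\lk(\sigma)\cap X_{M-1}$. It is contained in the
complex $\cL$ of Lemma~\ref{lem:bases} for the partial basis $\sigma$ and the weight
$\chi\bmod M$. Fix $v\in\sigma$. Send each vertex $y$ of $\cL$ to an element $yv^k$ with
$0<|\chi(yv^k)|<M$, taking $k=0$ when possible. This is a simplicial retraction of $\cL$ onto
$\lk(\sigma)\cap X_{M-1}$. Since $n-|\sigma|\geq3-\dim\sigma$, the latter complex is
$(1-\dim\sigma)$-connected. So all the inclusions $X_{M-1}\subseteq X_M$ preserve $\pi_0$ and
$\pi_1$, and $X_1$ is simply connected.

Every simplex of $X_1$ extends to a basis on which $\chi=1$. Thus $\Aut(\Free_n)_\chi$ has one
orbit of simplices in each dimension. The stabilizer of a vertex $y$ is a central extension by
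$\Z$ of $\FR(\langle y\rangle*\Free_{n-1})_\chi$, with $\langle y\rangle$ peripheral. It is
finitely presented by Section~\ref{sec:products}. The stabilizer of an edge $\{y,y'\}$ is
virtually $\FR(\langle y,y'\rangle*\Free_{n-2})_\chi$, with $\langle y,y'\rangle$ peripheral.
It is finitely generated by Lemma~\ref{lem:fg}. Hence $\Aut(\Free_n)_\chi$ is finitely
presented, and so is $\Out(\Free_n)_\chi$.
\end{proof}

\section{The height stabilizer of a cohesive graph}

\begin{proposition}\label{prop:sufficient}
If $\Gamma$ is cohesive, then $\Out^0(A_\Gamma)_\chi$ is finitely presented.
\end{proposition}

\begin{proof}
For a set $T$ of vertices that is downward closed under $\leq$, put
\[
 G_T=O\bigl(\{\{v\}:v\notin T\}\bigr),\qquad K_T=(G_T)_\chi .
\]
The group $G_T$ is generated by all partial conjugations, together with the inversions and
transvections of vertices of $T$. We prove by induction on $|T|$ that $K_T$ is finitely
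presented. The case $T=V(\Gamma)$ is the proposition. For $T=\varnothing$ we have $K_T=G_T$,
and Theorem~\ref{thm:DW} applies.

Let $C$ be a maximal domination class in $T$, of size $m$. Choose $x\in C$ and put
$\Theta=D(x)\cup\{x\}$, so that $\Theta\cap T=C$. Let $P$ and $R$ be the image and kernel of the
restriction map $G_T\to\Out(A_\Theta)$. The group $R$ has the form $O(\cH)$. Hence $R$ and
$R_\chi$ are finitely generated, and $P$ is finitely presented.

To generate $P$ we need only the partial conjugations and the inversions and transvections of
vertices of $C$. These fix the homology class of every vertex outside $C$. So every element of
$P_\chi$ lifts to $K_T$, and there is an exact sequence
\[
 1\longrightarrow R_\chi\longrightarrow K_T\longrightarrow P_\chi\longrightarrow1.
\]
Since $R_\chi\leq K_{T-C}\leq K_T$, the kernel is tame in $K_T$ by induction. By
Lemma~\ref{lem:tame}(ii), it suffices to show that $P_\chi$ is finitely presented.

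\emph{Case 1: $x$ has an adjacent dominator $z\notin C$.} Then $z$ is central in $A_\Theta$ and
is fixed by $P$. The transvections $y\mapsto yz$ with $y\in C$ generate a normal subgroup
$\Z^m$ of $P$. It acts simply transitively on the characters of $A_\Theta$ that agree with
$\chi$ outside $C$. Thus $P_\chi\cong P/\Z^m$ is finitely presented.

\emph{Case 2: $x$ has adjacent dominators, all lying in $C$.} Let $x'$ be one of them. For
$v\in D(x)$ we have $x\in\lk(x')\subseteq\st(v)$, so $v$ is adjacent to $x$. Hence $\Theta=C$ is
a clique, $P=\GL_m(\Z)$, and $P_\chi\cong\Z^{m-1}\rtimes\GL_{m-1}(\Z)$.

In the remaining cases $x$ has no adjacent dominator. The pieces of Lemma~\ref{lem:pieces} give
$A_\Theta=B_1*\dots*B_s*\Free_m$, where $\Free_m=A_C$. Since $\Gamma$ is cohesive, $s+m\neq3$. If
$s=0$ and $m\leq2$, then $P_\chi$ is virtually cyclic. Two cases are left.

\emph{Case 3: $s+m\geq4$.} By Lemma~\ref{lem:pieces}, the group $P$ contains the generators of
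$\FR(A_\Theta)$ and preserves the conjugacy class of each $B_i$. So $\FR(A_\Theta)$ is a finitely
generated normal subgroup of $P$. It is transitive on the orbit $P\chi$: if $s=0$ it equals $P$,
and otherwise it can change the values on $C$ arbitrarily. Therefore
\[
 P_\chi/\FR(A_\Theta)_\chi\cong P/\FR(A_\Theta)
\]
is finitely presented. By Theorem~\ref{thm:FR}, so is $P_\chi$.

\emph{Case 4: $s=m=1$.} Put $D=D(x)$. Let $Q\leq\Aut(A_D)$ be generated by the restrictions of
the partial conjugations of $A_\Gamma$ with multiplier in $D$. It contains $\Inn(A_D)$. Partial
conjugations with any other multiplier are trivial in $\Out(A_\Theta)$, by
Lemma~\ref{lem:pieces}. So $(A_D\times A_D)\rtimes Q$ maps under~\eqref{eq:hol} onto a subgroup of
index two in $P$. The group $Q/\Inn(A_D)$ is the quotient of this subgroup by the image of
$A_D\times A_D$, and hence is finitely presented. Since $\Inn(A_D)$ is a RAAG, $Q$ is finitely
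presented.

The endpoints $a,b$ of each edge of $\Delta(x)$ are linked, by Lemma~\ref{lem:linked}. For an edge
of type (E2), take for $Y_a$ and $Y_b$ the intersections with $D$ of the components of $a$ and $b$
in $\Gamma-(\lk(a)\cap\lk(b))$. These two components are also components of $\Gamma-\st(b)$ and of
$\Gamma-\st(a)$, respectively. As $\Delta(x)$ is connected, Proposition~\ref{prop:two-sided} and
Lemma~\ref{lem:tame}(ii) show that $N(D)\rtimes Q$ is finitely presented. Its quotient by $A_D$ has
index at most two in $P_\chi$.
\end{proof}

\part{The obstruction and the global criterion}

\section{The rank-three obstruction}\label{sec:obstruction}

\subsection{Fillings in a product of trees}

Let $F$ be free on $a,b,x$. Consider the following automorphisms, all fixing $a$ and $b$:
\begin{equation}\label{eq:three}
 \lambda:x\mapsto ba^{-1}x,\qquad
 \mu:x\mapsto xa^{-1}b,\qquad
 \delta:x\mapsto axa^{-1}.
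\end{equation}
The automorphism $\delta^q\mu\delta^{-q}$ multiplies $x$ on the right by a word in $a,b$. Hence
\begin{equation}\label{eq:commutators}
 [\lambda,\delta^q\mu\delta^{-q}]=1\qquad(q\geq1).
\end{equation}

\begin{lemma}\label{lem:trees}
Let $K\to\Out(F)_\chi$ be a homomorphism. If $\lambda,\mu,\delta$ have preimages in $K$
satisfying~\eqref{eq:commutators}, then $K$ is not of type $FP_2$.
\end{lemma}

\begin{proof}
Let $k$ be the field with two elements. The $k[t^{\pm1}]$-module $H_1(\ker\chi|_F;k)$ is free on
the classes of $ba^{-1}$ and $xa^{-1}$. Inner automorphisms of $F$ act on it by scalars. So
$\Out(F)_\chi$ maps to $\Lambda=\PGL_2(k[t^{\pm1}])$, with
\[
 \lambda,\mu\longmapsto u=\begin{pmatrix}1&1\\0&1\end{pmatrix},
 \qquad
 \delta\longmapsto d=\begin{pmatrix}1&0\\0&t\end{pmatrix}.
\]
Put $u_q=d^qud^{-q}$. Let $X=T_0\times T_\infty$ be the product of the Bruhat--Tits trees for the
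valuations of $k(t)$ at $0$ and $\infty$, with each square subdivided by its diagonals. It is a
locally finite contractible $2$-complex, and $\Lambda$ acts on it with finite stabilizers.

Give the product of the two axes of $d$ coordinates $(i,j)$, so that the standard vertex is
$o=(0,0)$ and $d$ translates by $(1,1)$. On the first axis $u_q$ fixes exactly the points
$i\geq q$, and on the second exactly the points $j\leq q$. The vertex $(q,0)$ is fixed by
$u_0,\dots,u_q$, which generate a group of order $2^{q+1}$. Its distance from $\Lambda o$
therefore tends to infinity with $q$.

Let $\Sigma_q$ be the triangle with corners $(0,0)$, $(q,q)$, $(q,0)$, and let $\gamma_q$ be its
diagonal side. The other two sides are fixed by $u$ and by $u_q$, respectively. So the integral
$2$-chain $c_q=(1-u)(1-u_q)\Sigma_q$ has boundary $\pm(1-u)(1-u_q)\gamma_q$. The square at the
corner $(q,0)$ has four distinct translates under $1,u,u_q,uu_q$, because $u$ moves only its
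second factor and $u_q$ only its first. Thus the support of $c_q$ contains $(q,0)$.

Suppose that $K$ is of type $FP_2$. Take a Cayley graph for a finite generating set containing the
given preimages. Map it equivariantly to the $1$-skeleton of $X$, sending the identity and its
$\lambda$- and $\mu$-edges to $o$, and its $\delta$-edge to $\gamma_1$. The first homology of the
Cayley graph is a finitely generated $\Z K$-module, and every $1$-cycle in $X$ bounds a unique
$2$-chain. So the fillings of the images of all loops lie within a fixed distance of $\Lambda o$.
But the loop~\eqref{eq:commutators} maps to $\pm\partial c_q$. This is a contradiction for large $q$.
\end{proof}

\subsection{Dividing the dominators}

For the rest of this section, suppose that $\Delta(x)$ is disconnected. Put $D=D(x)$,
$\Theta=D\cup\{x\}$ and $L=\lk(x)$. By Lemma~\ref{lem:pieces}, no dominator is adjacent to $x$, and
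$D$ consists of one or two pieces.

\begin{lemma}\label{lem:partition}
There is a partition $\Theta=D_0\sqcup D_1\sqcup D_2$ into nonempty sets, with $D_2=\{x\}$, such
that for $v\in D_i$ and $j\neq i$ the set $D_j$ lies in one component of $\Gamma-\st(v)$.
\end{lemma}

\begin{proof}
If $D$ has two pieces, use them. Otherwise $D$ lies in one component of $\Gamma-\st(x)$, and only
the conditions with $\{i,j\}=\{0,1\}$ need attention. Call a nonempty proper subset $E\subset D$
\emph{solid} if it is a union of components of $\Delta(x)$ and, for every $v\in D-E$, lies in one
component of $\Gamma-\st(v)$.

First, each component $Y$ of $\Delta(x)$ is solid. Let $v\in D-Y$, so that $\st(v)$ misses $Y$. It
is enough to show that $\st(v)$ does not separate the endpoints $a,b\in Y$ of an edge of type (E2).
Let $c$ witness this edge, and put $S=\lk(a)\cap\lk(b)$; note that $v\notin S$. If $\st(v)$
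separates $a$ from $b$, then $S\subseteq\lk(v)$. The component of $v$ in $\Gamma-S$ misses one of
$a,b$, say $a$. Then $\lk(v)\cap\lk(a)=S$, and one of $b,c$ lies in a third component. So $v$ is
joined to $a$ in $\Delta(x)$, a contradiction.

Now let $E$ be a maximal solid set. We claim that $D-E$ is solid, which proves the lemma. Otherwise,
for some $v\in E$, at least two components of $\Gamma-\st(v)$ meet $D-E$. For such a component $K$,
let $\partial K\subseteq\lk(v)$ be the set of its neighbors outside $K$. Choose $K$ with $\partial K$
minimal under inclusion, and put $W=K\cap(D-E)$. By the preceding paragraph, $W$ is a union of
components of $\Delta(x)$. Also $E\subsetneq D-W\subsetneq D$. We obtain a contradiction by showing
that $D-W$ is solid.

Let $w\in W$. The set $E$ lies in the component of $v$ in $\Gamma-\st(w)$. Any other vertex of $D-W$
lies in a component $K'\neq K$ of $\Gamma-\st(v)$ that meets $D-E$, and $K'$ misses $\st(w)$. Suppose
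that $\partial K'\subseteq\lk(w)$. Then
\[
 \partial K'\subseteq\lk(v)\cap\lk(w)\subseteq\partial K,
\]
and these sets are equal by minimality. So $K$ and $K'$ are components of
$\Gamma-(\lk(v)\cap\lk(w))$ that do not contain $v$. This joins $v\in E$ to $w\notin E$ by an edge of
type (E2), which is impossible. Hence a vertex of $\partial K'$ connects $K'$ to $v$ outside $\st(w)$,
as required.
\end{proof}

In particular, no edge of $\Gamma$ joins different parts. Define $f:A_\Theta\to F$ by sending every
vertex of $D_0$ to $a$, every vertex of $D_1$ to $b$, and $x$ to $x$.

\begin{lemma}\label{lem:descent}
If $\varphi\in\Aut^0(A_\Gamma)_\chi$ and $\varphi(A_\Theta)=A_\Theta$, then $f\varphi=\theta f$ on
$A_\Theta$ for some $\theta\in\Aut(F)_\chi$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of homomorphisms $g:A_\Theta\to F$ for which there is a basis
$b_0,b_1,b_2$ of $F$ with $g(D_i)\subseteq\langle b_i\rangle$ for all $i$, and with $g(y)=b_i$ whenever
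$D_i=\{y\}$. It contains $f$. We check that it is closed under precomposition with inner automorphisms
and with restrictions of the standard generators and their inverses.

This is clear for inner automorphisms and inversions. A partial conjugation with multiplier outside
$\Theta$ is trivial in $\Out(A_\Theta)$. One with multiplier in $D_i$ leaves $g|_{D_i}$ unchanged. By
Lemma~\ref{lem:partition}, it conjugates each other set $g(D_j)$ as a whole by a power of $b_i$. A
transvection within one part clearly preserves $\mathcal F$. Finally, consider $y\mapsto yw^{\pm1}$ with
$y\in D_i$ and $w\in D_j$, where $j\neq i$. Then $\{y\}$ is a component of $\Gamma-\st(w)$, so
$D_i=\{y\}$. The effect is to multiply $b_i$ by a power of $b_j$.

Thus $f\varphi\in\mathcal F$. Every vertex is sent by $f\varphi$ to an element with $\chi=1$. So, after
inverting some of the $b_i$, every vertex of $D_i$ is sent to $b_i$.
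\end{proof}

\subsection{Failure of type $FP_2$}

\begin{proposition}\label{prop:necessary}
If $\Gamma$ is not cohesive, then $\Out(A_\Gamma)_\chi$ is not of type $FP_2$. If $\Gamma$ is also
biconnected, then neither is $\Out(H_\Gamma)$.
\end{proposition}

\begin{proof}
Choose $a\in D_0$ and $b\in D_1$. Formulas~\eqref{eq:three}, with all other vertices fixed, define
elements of $\Aut^0(A_\Gamma)_\chi$ satisfying~\eqref{eq:commutators}. Restriction and
Lemma~\ref{lem:descent} give a homomorphism $\Out^0(A_\Gamma)_\chi\to\Out(F)_\chi$. Since type $FP_2$
passes to finite-index subgroups, Lemma~\ref{lem:trees} proves the first assertion.

Let $\Gamma$ be biconnected, so that $L\neq\varnothing$. Put
$J=H_{\Theta\cup L}\leq A_\Theta\times A_L$, and let $\bar f:J\to F$ be the projection to $A_\Theta$
followed by $f$. This map is onto. Let $U\leq\Out(H_\Gamma)$ consist of the classes with a representative
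$\alpha$ such that $\alpha(J)=J$ and $\bar f\alpha=\theta\bar f$ on $J$, for some
$\theta\in\Aut(F)_\chi$.

The subgroup $J$ is its own normalizer in $H_\Gamma$. Indeed, let $g$ normalize $J$, and let $r$ be the
retraction of $A_\Gamma$ onto $A_{\Theta\cup L}$. Then $r(g)^{-1}g$ centralizes $J$, and in particular
centralizes $xl^{-1}$ for $l\in L$. By the centralizer theorem~\cite{Servatius} it lies in
$A_{\st(x)}$, so $g\in A_{\Theta\cup L}$. Consequently $[\alpha]\mapsto[\theta]$ is a well-defined
homomorphism $U\to\Out(F)_\chi$.

Let $\varphi\in\Aut^0(A_\Gamma)_\chi$. Since $A_\Gamma=H_\Gamma\langle x\rangle$, we can compose it with
conjugation by an element of $H_\Gamma$ so that it preserves $A_\Theta$. It then preserves the centralizer
of $A_\Theta$, which is $A_L$. By Lemma~\ref{lem:descent}, its restriction to $H_\Gamma$ lies in $U$.

Next let $\Phi_h$ be a sector shear, with clique $Z$ and element $z$. The group $J$ is generated by the
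edge elements of the join $\Theta*L$. If neither $\Theta$ nor $L$ is contained in $C_Z$, then $h$ is
constant on this join. In that case $\Phi_h$ acts on $J$ as conjugation by a power of $z$. If
$\Theta\subseteq C_Z$, then $Z\subseteq\st(x)$ and $x\notin Z$, so $Z\subseteq L$. If $L\subseteq C_Z$,
then $Z\subseteq\Theta$, so the clique $Z$ lies in a single part $D_i$. In both of these cases $z\in J$ and
$\bar f(z)=1$. Hence $\Phi_{\pm h}$ preserve $J$, and $\bar f\Phi_h=\bar f$. So $[\Phi_h]\in U$ in all cases.

By Theorem~\ref{thm:Lei}(ii), $U$ has finite index in $\Out(H_\Gamma)$. It contains the restrictions of
$\lambda,\mu,\delta$, so Lemma~\ref{lem:trees} applies.
\end{proof}

\section{From graph blocks to the global criterion}

Recall that type $FP_2$ passes to retracts and to quotients by finitely generated normal subgroups.

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
Propositions~\ref{prop:sufficient} and~\ref{prop:necessary} give the statement for $\Out(A_\Gamma)_\chi$.
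The kernel of $\Aut(A_\Gamma)_\chi\to\Out(A_\Gamma)_\chi$ is the finitely presented group
$\Inn(A_\Gamma)$, so the statement for $\Aut(A_\Gamma)_\chi$ follows.
\end{proof}

\begin{lemma}\label{lem:holomorph}
If $B$ is biconnected and cohesive, then $H_B^k\rtimes\Aut(H_B)$, with the diagonal action, is finitely
presented for every $k\geq0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:Lei}(i) and~\cite{DayIA}, the group $\IAut(H_B)$ is finitely generated, and its
inclusion in $\Aut(H_B)$ factors through $\Aut(A_B)_\chi$. It is therefore tame by
Theorem~\ref{thm:ambient}. The quotient is commensurable with an arithmetic group, and so is finitely
presented~\cite{BS}. Lemma~\ref{lem:tame}(ii) proves the case $k=0$.

The group $H_B\rtimes A_B$, with the conjugation action, is isomorphic to $N(B)\cong H_{B*B}$. It is finitely
presented because the flag complex of $B*B$ is simply connected~\cite{BB}. The inclusion of each coordinate
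$H_B$ in $H_B^k\rtimes\Aut(H_B)$ factors through it, and hence is tame. The direct product $H_B^k$ is obtained
from the free product of its coordinates by finitely many commutation relations. Parts (i) and (ii) of
Lemma~\ref{lem:tame} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm:Lei}(iv), and they imply (iii).

Assume (iii). Since $H_\Gamma$ is finitely generated, $\Out(H_\Gamma)$ is of type $FP_2$. By
Theorem~\ref{thm:Lei}(iii), so is $\Out(H_B)$ for each block $B$. Proposition~\ref{prop:necessary} gives (iv).

Assume (iv). If $H_\Gamma$ is free, then (ii) is classical. If its Grushko decomposition is a single factor
$H_B$, apply Lemma~\ref{lem:holomorph}. Otherwise $\Out(H_\Gamma)$ acts with finite quotient on the
contractible spine of the outer space of this decomposition. Each simplex stabilizer has a finite-index
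subgroup of the form
\[
 \prod_B\bigl(H_B^{k_B}\rtimes\Aut(H_B)\bigr),
\]
where $k_B+1$ is the valence of the vertex carrying $H_B$~\cite[\S5]{GL}. These groups are finitely presented
by Lemma~\ref{lem:holomorph}. Lemma~\ref{lem:tame}(iii) gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The blocks and their dominator graphs are found by polynomially many computations of connected components.
This proves (i).

For (ii), suppose that $\Delta(x)$ is disconnected in some block, and work in that block. Choose $a,b$ in
different components of $\Delta(x)$. No dominator is adjacent to $x$, so the nonempty set $\lk(x)$ is not a
clique. Two nonadjacent vertices of $\lk(x)$, together with $x,a,b$, span an induced $K_{2,3}$.

In (iii) the defining graph is complete multipartite and biconnected. If $x$ lies in a part of size $n_i$, then
$D(x)$ is the rest of that part, and there are $n_i$ pieces. By Lemma~\ref{lem:pieces}, $\Delta(x)$ is
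disconnected exactly when $n_i=3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} M.~Bestvina and N.~Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math.
\textbf{129} (1997).

\bibitem{BHC} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math.
\textbf{75} (1962).

\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48}
(1973).

\bibitem{Brown} K.~S.~Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure
Appl. Algebra \textbf{32} (1984).

\bibitem{BW} K.-U.~Bux and K.~Wortman, \emph{A geometric proof that $\mathrm{SL}_2(\Z[t,t^{-1}])$ is not
finitely presented}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem{DayFP} M.~B.~Day, \emph{Peak reduction and finite presentations for automorphism groups of
right-angled Artin groups}, Geom. Topol. \textbf{13} (2009).

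\bibitem{DayIA} M.~B.~Day, \emph{Symplectic structures on right-angled Artin groups: between the mapping class
group and the symplectic group}, Geom. Topol. \textbf{13} (2009).

\bibitem{DP} M.~B.~Day and A.~Putman, \emph{The complex of partial bases for $F_n$ and finite generation of the
Torelli subgroup of $\Aut(F_n)$}, Geom. Dedicata \textbf{164} (2013).

\bibitem{DW} M.~B.~Day and R.~D.~Wade, \emph{Relative automorphism groups of right-angled Artin groups},
J. Topol. \textbf{12} (2019).

\bibitem{DL} W.~Dicks and I.~J.~Leary, \emph{Presentations for subgroups of Artin groups}, Proc. Amer. Math.
Soc. \textbf{127} (1999).

\bibitem{Ershov} M.~Ershov, \emph{On finite presentability of some partial Torelli subgroups of $\Aut(F_n)$},
arXiv:2601.01377.

\bibitem{Gersten} S.~M.~Gersten, \emph{A presentation for the special automorphism group of a free group},
J. Pure Appl. Algebra \textbf{33} (1984).

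\bibitem{GL} V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. Lond. Math. Soc.
\textbf{94} (2007).

\bibitem{HM} M.~Handel and L.~Mosher, \emph{Relative free splitting and free factor complexes I:
Hyperbolicity}, arXiv:1407.3508.

\bibitem{Hatcher} A.~Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment.
Math. Helv. \textbf{70} (1995).

\bibitem{HV} A.~Hatcher and K.~Vogtmann, \emph{Tethers and homology stability for surfaces}, Algebr. Geom.
Topol. \textbf{17} (2017).

\bibitem{KM} S.~Krsti\'c and J.~McCool, \emph{The non-finite presentability of $IA(F_3)$ and
$GL_2(\Z[t,t^{-1}])$}, Invent. Math. \textbf{129} (1997).

\bibitem{Laurence} M.~R.~Laurence, \emph{A generating set for the automorphism group of a graph group},
J. London Math. Soc. \textbf{52} (1995).

\bibitem{Lei} J.~Lei, \emph{Automorphisms of Bestvina--Brady groups: IA rigidity, arithmetic commensurability,
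and finiteness}, arXiv:2607.23380.

\bibitem{Levitt} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata
\textbf{114} (2005).

\bibitem{Maazen} H.~Maazen, \emph{Homology stability for the general linear group}, thesis, Utrecht, 1979.

\bibitem{SC} I.~Sadofschi Costa, \emph{The complex of partial bases of a free group}, Bull. Lond. Math. Soc.
\textbf{52} (2020); arXiv:1711.09954.

\bibitem{Servatius} H.~Servatius, \emph{Automorphisms of graph groups}, J. Algebra \textbf{126} (1989).

\end{thebibliography}
\end{document}
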